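\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\begin{document}

\begin{center}
{\Large Nodal surfaces with a Fuchsian fundamental group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The even sets of nodes of a nodal surface in $\PP_3$ describe the abelianized
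fundamental group of its smooth locus. We show that the group itself can be a
cocompact Fuchsian group, and that $O(s^2)$ nodes in degree $s$ suffice for this.
In particular, one surface of degree $20$ has, for every $n\geq4$, a smooth
Galois cover with group $\mathfrak S_n$ branched only at the nodes. The examples
carry a pencil with five double fibres. We prove that five is the maximum on
surfaces with fewer than $5s^3/36$ nodes, and that no nodal surface has a base
point free pencil with eight multiple fibres.
\end{abstract}

\section{Setup}

Let $S\subset\PP_3(\CC)$ be a \emph{nodal surface} of degree $s$, that is, a
surface whose only singularities are $\mu$ ordinary double points. We write
$S^*$ for its smooth locus and $\pi\colon\tS\to S$ for its minimal resolution.
The exceptional curves are $E_1,\dots,E_\mu$, their sum is $E$, and $H$ is the
plane class. Then $K_{\tS}=(s-4)H$. Intersection numbers of Weil divisors on $S$
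are computed with their rational pull-backs to $\tS$.

A set of nodes is \emph{strictly even} if it is the branch locus of a double
cover of $S$. These sets form the code $C_S$, which Beauville \cite{beauville}
used to bound the number of nodes on a quintic. They are cut out by contact
surfaces, and they have been studied from this point of view by Catanese
\cite{catanese}, Barth \cite{barth} and Endra\ss\ \cite{endrass}.

Now $C_S=\operatorname{Hom}(\pi_1(S^*),\ZZ/2)$, and $H_1(S^*,\ZZ)$ is killed by
$2$. So the code accounts for exactly the abelian covers of $S$ which are
branched only at nodes. All the other covers are governed by $\pi_1(S^*)$. This
group is generated by involutions, since $\tS$ is simply connected. It is listed
in \cite{monograph} among the basic invariants of a family of nodal surfaces, and
it is computed there for quartics. In higher degree little seems to be known.
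We ask how big it can be.

\subsection{Multiple fibres}

Let $\varphi\colon S\to\PP_1$ be a nonconstant morphism. The \emph{multiplicity}
of a fibre is the greatest common divisor of its coefficients as a Weil divisor
on $S$. The fibre is \emph{multiple} if this number is at least $2$. Set
\[
\Gamma_k=\langle\gamma_1,\dots,\gamma_k\mid
\gamma_1^2=\dots=\gamma_k^2=\gamma_1\cdots\gamma_k=1\rangle .
\]
One has $\Gamma_4\cong\ZZ^2\rtimes\ZZ/2$. For $k\geq5$ the group $\Gamma_k$ is a
cocompact Fuchsian group. The following lemma is standard, compare \cite{cko}.

\begin{lemma}\label{lem:orb}
Suppose that the general fibre $F$ of $\varphi$ is connected, and that $\varphi$
has exactly $k$ multiple fibres, all of multiplicity $2$. Then there is an exact
sequence $\pi_1(F)\to\pi_1(S^*)\to\Gamma_k\to1$.
\end{lemma}

\begin{proof}
Over a Zariski open set $B^0\subset\PP_1$ the map $\varphi$ is a fibre bundle, so
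$\pi_1(F)\to\pi_1(\varphi^{-1}B^0)\to\pi_1(B^0)\to1$ is exact. To obtain
$\pi_1(S^*)$ one kills the meridians of the components of the remaining fibres.
A component with coefficient $c$ in the fibre over $t$ has a meridian which maps
to the $c$-th power of a loop around $t$.
\end{proof}

\subsection{Examples}

\begin{example}
For a nodal quartic with at most $15$ nodes, $\pi_1(S^*)$ is a finite abelian
group isomorphic to the code. For a Kummer surface it is $\ZZ^4\rtimes\ZZ/2$.
See \cite{monograph}.
\end{example}

\begin{example}
Catanese and Tonoli \cite{ct} found sextics with an even set of $56$ nodes. Van
Geemen and Zhao \cite{gz} constructed such sextics from curves of genus $3$. Their
double cover maps onto a theta divisor, so $\pi_1(S^*)$ is infinite.
\end{example}

For projective surfaces with quotient singularities, without any condition on the
embedding, the smooth locus can have a very complicated fundamental group
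\cite{bk}. For nodal surfaces in $\PP_3$ we know of no earlier example where
$\pi_1(S^*)$ contains a nonabelian free group.

\subsection{The theorems}

\begin{theorem}\label{thm:exist}
\begin{itemize}
\item[i)] For every even $s\geq8$ there is a nodal surface of degree $s$ with
$(s-2)(3s-4)$ nodes and $\pi_1(S^*)\cong\Gamma_4$.
\item[ii)] For every $s\geq20$ divisible by $4$ there is a nodal surface of degree
$s$ with $8(s-3)(s-4)$ nodes and $\pi_1(S^*)\cong\Gamma_5$.
\end{itemize}
In both cases the isomorphism is induced by a morphism $S\to\PP_1$, with four and
five double fibres respectively.
\end{theorem}

The code of a surface in ii) has dimension only $4$. The nonabelian covers are
far more numerous.

\begin{corollary}\label{cor:covers}
Let $S$ be one of the surfaces constructed for theorem \ref{thm:exist} ii). Let
$\mathfrak G$ be a finite group generated by five involutions with product $1$.
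Then $S=Y/\mathfrak G$ for a smooth surface $Y$ such that $Y\to S$ is branched
exactly at the nodes, and
\[
q(Y)=1+|\mathfrak G|/4 .
\]
This applies to every symmetric group $\mathfrak S_n$ with $n\geq4$.
\end{corollary}

It is natural to try the same with more fibres. Here the embedding in $\PP_3$ is
an obstruction, and the resulting bound does not depend on the degree.

\begin{theorem}\label{thm:bound}
Let $S$ be a nodal surface of degree $s$ with $\mu$ nodes, and let
$\varphi\colon S\to\PP_1$ be a nonconstant morphism with $k$ multiple fibres.
Then $k\leq7$. Moreover
\[
\mu\geq\tfrac5{36}s^3\quad\text{if }k=6,\qquad\qquad
\mu\geq\tfrac13s^3\quad\text{if }k=7 .
\]
\end{theorem}

For $s\geq52$ we have $8(s-3)(s-4)<5s^3/36$. So if $4\mid s$ and $s\geq52$, the
largest number of multiple fibres on a surface with fewer than $5s^3/36$ nodes is
exactly five.

\begin{corollary}\label{cor:bound}
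Let $S$ be a nodal surface of degree $s$ with $\mu$ nodes.
\begin{itemize}
\item[i)] If a double cover of $S$ branched at an even set of nodes is fibred over
a curve of genus $g\geq2$, then $g=2$ and $\mu\geq5s^3/36$.
\item[ii)] The group $\pi_1(S^*)$ never maps onto $\Gamma_8$. If $\mu<5s^3/36$,
it does not map onto $\Gamma_6$.
\end{itemize}
\end{corollary}

The construction uses the contact surfaces of \cite{catanese}, \cite{endrass},
with the new feature that they lie in a pencil containing a double surface. The
surface $S$ will contain the base curve of this pencil, and the nodes of $S$ on
that curve produce one more double fibre. The proof of theorem \ref{thm:bound}
uses a kernel bundle in the manner of Lazarsfeld \cite{lazarsfeld}, and
Bogomolov's instability theorem in the manner of Reider \cite{reider}.

\section{Contact surfaces in a pencil}\label{sec:contact}

Fix $e\in\{1,2\}$ and put $r=e+2$. Let $s=2m+2e>2er$. Let $G$ and $W$ be forms of
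degrees $2e$ and $e$ which meet transversally in a smooth irreducible curve
$\Sigma$. Thus $\deg\Sigma=2e^2$. We write
\[
u=W^2,\qquad V_t=G-tu\quad(t\in\CC),
\]
and use the same letter for a form and its surface. Every $V_t$ is smooth along
$\Sigma$, so the general $V_t$ is smooth.

\begin{definition}\label{def:datum}
A \emph{contact datum} consists of $G$ and $W$ as above, distinct numbers
$t_1,\dots,t_r$ such that the surfaces $V_i=V_{t_i}$ are smooth, forms $A,B$ of
degree $2m$, forms $g_1,\dots,g_r$ of degree $m$, and a form $f_0$ of degree $s$,
subject to the following conditions.
\begin{itemize}
\item[a)] On $\Sigma$ we have $g_i^2=t_iA+B$. The forms $A$ and $B$ have no common
zero on $\Sigma$, and $A,g_1,\dots,g_r$ have only simple zeros on $\Sigma$.
\item[b)] For every $t\notin\{t_1,\dots,t_r\}$ the form $tA+B$ has at least one
simple zero on $\Sigma$.
\item[c)] $f_0\equiv GA+uB \bmod (G,u)^2$, and $f_0\equiv ug_i^2\bmod V_i$ for all $i$.
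\end{itemize}
\end{definition}

Given a contact datum, let $Q$ be a general form of degree $s-2er$ and put
\[
f=f_0+Q\,V_1\cdots V_r,\qquad S=\{f=0\}.
\]
Condition c) holds for $f$ as well. So we can write
\begin{equation}\label{eq:f}
f=GA'+uB'=ug_i^2+V_i\lambda_i ,
\end{equation}
with $A'\equiv A$ and $B'\equiv B$ modulo $(G,u)$, and with $\deg\lambda_i=2m$.
Define the curves
\[
D_i=\{V_i=g_i=0\},\qquad D_\infty=\{W=A'=0\}.
\]
Every component of $D_i$ meets $W=0$, and every component of $D_\infty$ meets
$G=0$. The points of intersection lie on $\Sigma$, and by a) the curves are smooth
there. Hence $D_i$ and $D_\infty$ are reduced.

\begin{proposition}\label{prop:nodes}
The surface $S$ is nodal. It has $4em^2$ nodes on each $D_i\setminus\Sigma$, it has
$4e^2m$ nodes on $\Sigma$, and it has no other singular points.
\end{proposition}

\begin{proof}
By Bertini's theorem $S$ is smooth outside $V_1\cup\dots\cup V_r$.

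Along $\Sigma$ we have $df=A\,dG$. So the singular points on $\Sigma$ are the
$2e^2\cdot2m$ zeros of $A$. At such a point $G,W,A'$ are local coordinates and
$B'\neq0$. Therefore $f=GA'+W^2B'$ has a node.

Outside $\Sigma$ the set $S\cap V_i$ equals $D_i$, and there $df=\lambda_i\,dV_i$.
Varying $Q$ changes $\lambda_i$ by arbitrary multiples of $\prod_{j\neq i}V_j$,
and this product has no zero on $V_i\setminus\Sigma$. So for general $Q$ the zeros
of $\lambda_i$ on $D_i\setminus\Sigma$ are simple and lie at smooth points of
$D_i$. At such a point $V_i,g_i,\lambda_i$ are local coordinates and $u\neq0$.
Therefore $f=ug_i^2+V_i\lambda_i$ has a node.

It remains to count these points. Differentiating \eqref{eq:f} along $\Sigma$
gives $\lambda_i=A$ on $\Sigma$. By a), $A$ does not vanish on $D_i\cap\Sigma$.
So all $2em\cdot2m$ zeros of $\lambda_i$ on $D_i$ lie outside $\Sigma$.
\end{proof}

\begin{proposition}\label{prop:fibres}
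The function $\varphi=G/u$ is a morphism $S\to\PP_1$ with connected fibres. Its
multiple fibres are $2D_1,\dots,2D_r$ and $2D_\infty$.
\end{proposition}

\begin{proof}
On $S$ we have $G/u=-B'/A'$. The first expression defines a map to $\PP_1$ outside
$\Sigma$, and the second does so near $\Sigma$. The scheme-theoretic fibres are the
complete intersections
\[
F_t=\{V_t=tA'+B'=0\},\qquad F_\infty=\{u=A'=0\},
\]
so they are connected. By \eqref{eq:f} we have $t_iA'+B'\equiv g_i^2\bmod V_i$.
Thus $F_{t_i}=2D_i$ and $F_\infty=2D_\infty$, with $D_i$ and $D_\infty$ reduced.
For any other $t$, condition b) gives a point of $\Sigma$ at which $F_t$ is
smooth. So $F_t$ is not multiple.
\end{proof}

For the next step we need the Lefschetz theorem in the following form
\cite[Part II, 1.2]{gm}. If $U$ is a smooth connected locally closed threefold in
a projective space and $\Pi$ is a general hyperplane, then
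$\pi_1(U\cap\Pi)\to\pi_1(U)$ is an isomorphism.

\begin{proposition}\label{prop:group}
The morphism $\varphi$ induces an isomorphism $\pi_1(S^*)\cong\Gamma_{r+1}$. The
local fundamental group of each node maps onto a conjugate of one of the subgroups
$\langle\gamma_i\rangle$.
\end{proposition}

\begin{proof}
Let $U=\PP_3\setminus(V_1\cup\dots\cup V_r)$. Consider the linear system spanned
by $f_0$ and the multiples of $V_1\cdots V_r$ of degree $s$. Since $s>2er$, it
embeds $U$, and $S\cap U$ is a general hyperplane section. Hence
$\pi_1(S\cap U)\cong\pi_1(U)$. For general $t$ we obtain a homomorphism
\[
\theta\colon\pi_1(V_t\setminus\Sigma)\longrightarrow\pi_1(U)\cong\pi_1(S\cap U)
\longrightarrow\pi_1(S^*).
\]
Its composite with $\pi_1(F_t\setminus\Sigma)\to\pi_1(V_t\setminus\Sigma)$ is the
map induced by the inclusion $F_t\setminus\Sigma\subset S^*$.

The surface $V_t$ is simply connected and $\Sigma$ is irreducible. So
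$\pi_1(V_t\setminus\Sigma)$ is normally generated by a meridian of $\Sigma$. On
$V_t$ the smooth curve $F_t$ meets $\Sigma$ transversally. We may therefore take as
meridian the boundary of a small disc in $F_t$. This disc lies in $S^*$, so
$\theta$ is trivial. As $\pi_1(F_t\setminus\Sigma)\to\pi_1(F_t)$ is onto, the map
$\pi_1(F_t)\to\pi_1(S^*)$ is trivial too. Now apply lemma \ref{lem:orb} and
proposition \ref{prop:fibres}.

At a node on $D_i$ the function $\varphi-t_i$ is $V_i$ times a unit. At a node on
$D_\infty$ the function $1/\varphi$ is $A'$ times a unit. In both cases the
function is the coordinate $x$ on a cone $xy=z^2$. It has no square root on the
punctured cone, which proves the last assertion.
\end{proof}

\section{Construction of contact data}\label{sec:data}

Condition a) asks for a map from $\Sigma$ to a curve on which $r$ members of a
pencil are squares. This curve is a conic for $r=3$ and an elliptic quartic for
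$r=4$. Both kinds of curves have covers of large degree and the same genus, and
this lets $s$ grow while $\Sigma$ keeps its degree and genus. We first reduce
condition c) to one linear equation.

\begin{lemma}\label{lem:glue}
Suppose that $g_i^2=t_iA+B+GC_i$ with forms $C_i$. If $r=3$, put $v_i=0$. If
$r=4$, put $c_i=\prod_{j\neq i}(t_i-t_j)^{-1}$ and suppose that there are forms
$v_i$ of degree $m-2e$ with
\begin{equation}\label{eq:obs}
\sum_{i=1}^4c_i\,(t_iC_i+2g_iv_i)\equiv0\bmod G .
\end{equation}
Then c) holds for a suitable $f_0$ once $g_i$ is replaced by $g_i+uv_i$.
\end{lemma}

\begin{proof}
Put $R_i=t_iC_i+2g_iv_i$. Modulo $V_i$ we have $G\equiv t_iu$, and so
\[
u(g_i+uv_i)^2\equiv GA+uB+u^2R_i+u^3v_i^2 .
\]
By Lagrange interpolation there are forms $\rho_j$, independent of $i$, with
$R_i=\sum_{j<r}\rho_jt_i^j$. If $r=3$, take
\[
f_0=GA+uB+\rho_0u^2+\rho_1uG+\rho_2G^2 .
\]
If $r=4$, then $\rho_3=\sum c_iR_i$. By \eqref{eq:obs} it equals $G\rho$ for some
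form $\rho$, so $u^2\rho_3t_i^3\equiv u^3t_i^4\rho \bmod V_i$. Interpolate once
more, writing $v_i^2+t_i^4\rho=\sum_{j\leq3}\sigma_jt_i^j$. Then take
\[
f_0=GA+uB+\rho_0u^2+\rho_1uG+\rho_2G^2+\sum_{j=0}^3\sigma_jG^ju^{3-j}.
\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:data}
A contact datum exists for $e=1$ and every $m\geq3$, and for $e=2$ and every even
$m\geq8$.
\end{proposition}

\begin{proof}
Let $x,y,z,w$ be coordinates on $\PP_3$.

\emph{The form $G$.} If $e=1$, let $G=x^2+y^2+z^2$ and $\mathcal R=\CC[x,y,z]$.
If $e=2$, let $h(x,y)$ be a binary quartic with distinct roots, and let
\[
G=(zw)^2-h(x,y),\qquad\mathcal R=\CC[x,y,zw].
\]
In both cases $\mathcal R/(G)=\bigoplus_jH^0(X,L^j)$ for a smooth curve $X$ with a
line bundle $L$ of degree $2$. For $e=1$ the curve $X$ is a conic. For $e=2$ it is
an elliptic curve in $\PP(1,1,2)$.

\emph{The forms $g_i$, $A$, $B$.} If $e=1$, let $T\subset\PP_2$ be a smooth
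diagonal conic, and let $\psi\colon X\to T$ be a general map of degree $m$. If
$e=2$, let $\psi\colon X\to T$ be an isogeny of degree $m/2$. The map
$\psi^*\colon\operatorname{Pic}^4T\to\operatorname{Pic}^{2m}X$ is onto. So we can
embed $T$ in $\PP_3$ as a quartic with $\psi^*\OO_T(1)=L^m$, and choose coordinates
in which $T$ is the intersection of two diagonal quadrics.

In both cases $T\subset\PP_{r-1}$ and $\psi^*\OO_T(1)=L^m$. The squares of the
coordinates $y_1,\dots,y_r$ are distinct members of a base point free pencil on
$T$. The corresponding map $T\to\PP_1$ is the quotient by the sign changes. It is
ramified exactly at the zeros of the $y_i$, and these zeros are simple. Choose a
basis $A,B$ of the pencil such that $A$ has simple zeros. After rescaling the $y_i$
we have $y_i^2=t_iA+B$ with distinct $t_i$. Let $\Theta\subset T$ be the zero set of
$Ay_1\cdots y_r$. The map $\psi$ is unramified over $\Theta$.

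Pull back $y_i,A,B$ to $X$ and lift them to forms $g_i,A,B\in\mathcal R$. Then
$g_i^2=t_iA+B+GC_i$ with $C_i\in\mathcal R$.

\emph{The form $W$.} If $e=1$, take $W=w$, so that $\Sigma=X$. If $e=2$, the
quartic $G=0$ is smooth except at the two points $x=y=zw=0$. Away from these points
it maps to $X$, and the fibres are reduced conics. A general quadric $W$ avoids the
two points and cuts out a smooth irreducible curve $\Sigma$ of genus $9$. It meets
the finitely many fibres over $\psi^{-1}(\Theta)$ transversally.

In both cases $\Sigma\to T$ is unramified over $\Theta$. This gives a). Adding a
general multiple of $A$ to $B$ translates all the $t_i$, so we may assume that the
$V_i$ are smooth.

\emph{Condition b).} For $t\neq t_1,\dots,t_r$ the section $tA+B$ has simple zeros
on $T$. Its divisor on $\Sigma$ has degree $4e^2m$. If it had no simple point, the
ramification divisor of $\Sigma\to T$ would have degree at least $2e^2m$. But this
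degree is $2m-2<2m$ for $e=1$, and it is $16<8m$ for $e=2$.

\emph{Condition c).} For $e=1$ lemma \ref{lem:glue} applies at once. For $e=2$ we
must solve \eqref{eq:obs}. It suffices to show that the map
\[
H^0(X,L^{m-4})^{4}\longrightarrow H^0(X,L^{2m-4}),\qquad
(v_i)\longmapsto\textstyle\sum g_iv_i
\]
is onto. Let $M$ be the kernel of $\OO_T^4\to\OO_T(1)$. On a curve of genus $g$,
the kernel of the evaluation map of a line bundle of degree at least $2g$ is
semistable \cite[Theorem 1.2]{butler}. So $M$ is semistable of slope $-4/3$, and
$\psi^*M\otimes L^{m-4}$ is semistable of slope
\[
-\tfrac23m+2(m-4)=\tfrac43(m-6)>0 .
\]
On the elliptic curve $X$ its $H^1$ therefore vanishes, and the map is onto.
Replacing $g_i$ by $g_i+uv_i$ does not change $g_i$ on $\Sigma$, so a) and b) still
hold.
\end{proof}

\section{Two inequalities for pencils}\label{sec:ineq}

In this section $S$ is any nodal surface of degree $s$, and
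$\varphi\colon S\to\PP_1$ is a nonconstant morphism with $k\geq6$ multiple fibres
$m_1D_1,\dots,m_kD_k$. Let $F$ be the class of a fibre. It is Cartier and $F^2=0$.
Put
\[
\delta=F\cdot H,\qquad\kappa=k/2-2\geq1 .
\]
We first show that $\delta$ is large, and then that a large $\delta$ forces many
nodes. We use the following results.

\begin{itemize}
\item Bogomolov's theorem \cite{bogomolov}. A rank two bundle on $\PP_3$ with
$c_1^2>4c_2$ is not semistable. A rank two bundle $\cG$ on a smooth projective
surface with $c_1^2>4c_2$ fits in an exact sequence
$0\to\cA\to\cG\to\cB\otimes I\to0$. Here $\cA,\cB$ are line bundles, $I$ is an
ideal of finite colength, $(\cA-\cB)^2>0$, and $\cA-\cB$ is positive on ample
classes.
\item Subadjunction \cite[Theorem 1.2]{fh}. Let $\Delta$ be an effective rational
divisor on $\PP_3$. Suppose that the pair $(\PP_3,\Delta)$ is log canonical at the
generic point of an irreducible curve $\Sigma$ and has $\Sigma$ as a log canonical
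centre. Then the geometric genus $g$ of $\Sigma$ satisfies
$2g-2\leq(\deg\Delta-4)\deg\Sigma$.
\end{itemize}

\begin{proposition}\label{prop:degree}
We have $\delta\geq5s^2/36$ if $k=6$, $\delta\geq2s^2/9$ if $k=7$, and
$\delta\geq s^2/4$ if $k\geq8$.
\end{proposition}

\begin{proof}
We may assume $\delta<s^2/4$. Let $\sigma_0,\sigma_1$ be the sections of $\OO_S(F)$
which define $\varphi$. The kernel $\cN$ of the surjection
$\OO_{\PP_3}^2\to\OO_S(F)$ is a rank two bundle with $c_1=-s$ and $c_2=\delta$. So it
is not semistable, and the least $a$ with $H^0(\cN(a))\neq0$ satisfies $0<a<s/2$.
A nonzero section of $\cN(a)$ does not vanish on a surface. Hence
$c_2(\cN(a))\geq0$, that is,
\begin{equation}\label{eq:delta}
\delta\geq a(s-a).
\end{equation}
This section is a pair of forms $G_0,G_1$ of degree $a$ with
$G_0\sigma_0+G_1\sigma_1=0$ on $S$. They are coprime because $a$ is minimal. On $S$
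we get $(G_0,G_1)=\zeta\cdot(\sigma_1,-\sigma_0)$, where $\zeta$ defines an
effective divisor $Z\sim aH-F$ supported in the curve $G_0=G_1=0$.

By \eqref{eq:delta} we have $H\cdot Z=as-\delta\leq a^2$ and
$F\cdot Z=a\delta\geq a^2(s-a)$. So $Z$ has an irreducible component $\Sigma$ with
\begin{equation}\label{eq:sigma}
F\cdot\Sigma\geq(s-a)\deg\Sigma .
\end{equation}
Then $Z\cdot\Sigma\leq(2a-s)\deg\Sigma<0$, and so $\Sigma^2<0$.

Let $\tilde\Sigma\subset\tS$ be the strict transform and $g$ its geometric genus.
Put $\nu_j=\tilde\Sigma\cdot E_j$ and $\nu=\sum\nu_j$. The normalization of $\Sigma$
maps to $\PP_1$ with degree $n=F\cdot\Sigma$. At most $\nu$ of its points lie over
nodes of $S$. Every other point which lies over a multiple fibre is a ramification
point. So at most $(kn+\nu)/2$ points lie over the multiple fibres. The Hurwitz
formula and \eqref{eq:sigma} give
\begin{equation}\label{eq:hurwitz}
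\kappa(s-a)\deg\Sigma\leq\kappa n\leq2g-2+\nu/2 .
\end{equation}
By adjunction on $\tS$,
\[
2g-2\leq(s-4)\deg\Sigma+\Sigma^2-\tfrac12\textstyle\sum\nu_j^2
< s\deg\Sigma-\nu/2 .
\]
Therefore $\kappa(s-a)<s$. For $k\geq8$ this contradicts $a<s/2$. For $k=7$ it
gives $a>s/3$, and \eqref{eq:delta} gives $\delta>2s^2/9$.

For $k=6$ we bound $g$ in $\PP_3$ instead. Let $c$ be the log canonical threshold
of the ideal $(G_0,G_1)$ at the generic point of $\Sigma$. Then $c\leq2$, since
$\Sigma$ has codimension $2$. Let $\Delta$ be $c/3$ times the sum of three general
members of the pencil spanned by $G_0$ and $G_1$. It is log canonical at the generic
point of $\Sigma$, with $\Sigma$ as a log canonical centre. Subadjunction gives
$2g-2\leq(2a-4)\deg\Sigma$. The polar surfaces show that $(s-1)H-E$ is base point
free on $\tS$, so $\nu\leq(s-1)\deg\Sigma$. Now \eqref{eq:hurwitz} yields
\[
s-a\leq2a-4+(s-1)/2 .
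\]
Hence $a>s/6$, and \eqref{eq:delta} gives $\delta>5s^2/36$.
\end{proof}

Let $R=\sum(m_i-1)D_i$. On $\tS$ the class $N=\pi^*R-2F$ is numerically equal to
$\bigl(\sum(1-1/m_i)-2\bigr)F$. So it is nef, $N^2=0$ and $N\cdot E_j=0$. Put
\[
y=N\cdot H/s^2\geq\kappa\delta/s^2>0 .
\]

\begin{proposition}\label{prop:count}
We have $\mu\geq s^3\min\bigl\{\,y,\ \tfrac12,\ \tfrac29(1+2y)\bigr\}$.
\end{proposition}

\begin{proof}
Assume $\mu<\frac29(1+2y)s^3$. We have to show $\mu\geq s^3\min\{y,\frac12\}$.

\emph{A rank two bundle.} Near $E_j$ the map $\pi$ has the form
$(\xi,\eta)\mapsto(\xi,\xi\eta,\xi\eta^2)$. So the image of
$\pi^*\Omega^1_{\PP_3}\to\Omega^1_{\tS}$ is the bundle
$\cQ=\Omega^1_{\tS}(\log E)(-E)$, which is generated there by $d\xi$ and
$\xi\,d\eta$. Comparing determinants, we find the exact sequence
\[
0\longrightarrow\OO(E-sH)\longrightarrow\pi^*\Omega^1_{\PP_3}
\longrightarrow\cQ\longrightarrow0 .
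\]
Let $n_j\geq1$ be the coefficient of $E_j$ in the fibre of $\varphi\circ\pi$ which
contains it. The differential of $\varphi\circ\pi$ is a map $\OO(-2F)\to\cQ$ which
vanishes along $E_j$ to order at least $n_j-1$. It also vanishes along the strict
transform of $R$. The coefficient of $E_j$ in $\pi^*R$ lies in $\frac12\ZZ$ and is
smaller than $n_j$. So we obtain a map
\[
\cL:=\lfloor\pi^*R\rfloor-2F\longrightarrow\cQ ,
\]
whose zeros lie in finitely many fibres. Let $\cG\subset\pi^*\Omega^1_{\PP_3}$ be
the preimage of $\cL$. It is an extension of $\cL$ by $\OO(E-sH)$. Put
\[
M=\cL+sH-E\equiv N+sH-\textstyle\sum c_jE_j,\qquad c_j\in\{1,\tfrac32\}.
\]
Then
\[
c_1(\cG)^2-4c_2(\cG)=M^2\geq(1+2y)s^3-\tfrac92\mu>0 .
\]

\emph{The destabilizing subsheaf.} Take $\cA$ and $\cB$ from Bogomolov's theorem.
The Hodge index theorem gives $(\cA-\cB)\cdot H>0$. If $\cA$ were contained in
$\OO(E-sH)$, we would have $(\cA-\cB)\cdot H\leq-M\cdot H<0$. So $\cA=\cL-Z$ with
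$Z$ effective, and $\cB=E-sH+Z$. The inequality $\cA\cdot\cB\leq c_2(\cG)$ becomes
$Z\cdot(M-Z)\leq0$.

Let $P$ be the projection of $-\cA$ to the orthogonal complement of the $E_j$.
Then $Z\equiv N+P-\sum z_jE_j$ with $z_j=Z\cdot E_j/2\in\frac12\ZZ$. For such $z_j$
we have $2z_j(c_j-z_j)\leq1$. Therefore
\begin{equation}\label{eq:reider}
(N+P)\cdot(sH-P)\leq\textstyle\sum2z_j(c_j-z_j)\leq\mu .
\end{equation}
Put $p=P\cdot H/s^2$. The inequality $(\cA-\cB)\cdot H>0$ reads
\begin{equation}\label{eq:p}
2p<1-y .
\end{equation}

\emph{The product $N\cdot P$.} Consider the composite
$\cA\to\cG\to\pi^*\Omega^1_{\PP_3}\to\OO(-H)^4$. Its zeros lie in finitely many
fibres. Let $Y$ be its divisor of zeros. Then $-\cA-Y-H$ is generated by sections
outside a finite set, so $P_1=-\cA-Y$ is nef. In particular
$0\leq P_1\cdot H\leq ps^2$. For nef classes $N$ and $P_1$ the Hodge index theorem
gives $(N\cdot P_1)H^2\leq2(N\cdot H)(P_1\cdot H)$. Since $N\cdot Y=0$, we conclude
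that
\[
N\cdot P=N\cdot P_1\leq2yps^3 .
\]
So we can write $N\cdot P=y(p+\tau)s^3$ with $\tau\leq p$.

The classes $N'=N-ysH$ and $P'=P-psH$ lie in the negative definite space
$H^\perp$. They satisfy $N'^2=-y^2s^3$ and $N'\cdot P'=y\tau s^3$. The
Cauchy--Schwarz inequality gives $P'^2\leq-\tau^2s^3$, that is,
$P^2\leq(p^2-\tau^2)s^3$. Substituting in \eqref{eq:reider}, we obtain
\begin{equation}\label{eq:last}
\mu/s^3\geq y+p(1-y-p)-\tau(y-\tau).
\end{equation}

\emph{Conclusion.} Suppose first that $p\leq y/2$. Then $\tau(y-\tau)\leq p(y-p)$,
so $\mu/s^3\geq y+p(1-2y)$. If $y\leq\frac12$, this is at least $y$. If $y>\frac12$,
then $p<\frac14$ by \eqref{eq:p}, and it is at least $(2y+1)/4>\frac12$.

Suppose now that $p>y/2$. By \eqref{eq:p} we have $y<\frac12$. The function
$p(1-y-p)$ is increasing for $p\leq(1-y)/2$, so
\[
p(1-y-p)\geq\tfrac y2\bigl(1-\tfrac32y\bigr)\geq\tfrac14y^2\geq\tau(y-\tau).
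\]
Now \eqref{eq:last} gives $\mu/s^3\geq y$.
\end{proof}

\section{The proofs of the theorems}

\begin{proof}[Proof of theorem \ref{thm:exist}]
Apply propositions \ref{prop:nodes}, \ref{prop:fibres} and \ref{prop:group} to the
contact data of proposition \ref{prop:data}. For $e=1$ we have $s=2m+2$ and $r=3$,
and the number of nodes is
\[
12m^2+4m=(s-2)(3s-4).
\]
For $e=2$ we have $s=2m+4$ and $r=4$, and the number of nodes is
\[
32m^2+16m=8(s-3)(s-4). \qedhere
\]
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:covers}]
The five involutions define a surjection $\Gamma_5\to\mathfrak G$. It gives an
unramified cover of $S^*$, which extends to a finite normal cover $Y\to S$. By
proposition \ref{prop:group} the local group of every node injects into
$\mathfrak G$. So $Y$ is smooth, and $Y\to S$ is branched at all nodes.

The group $\pi_1(Y)$ is the kernel of $\Gamma_5\to\mathfrak G$. This is the
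fundamental group of a curve of genus $g$ with $2g-2=|\mathfrak G|/2$. Hence
$q(Y)=g=1+|\mathfrak G|/4$.

Finally let $n\geq4$. On $\ZZ/n$ let $\alpha(i)=1-i$ and $\beta(i)=2-i$, and let
$\tau$ be the transposition of $0$ and $1$. Then $\alpha$ and $\tau$ commute, and
$\beta\alpha$ is the cycle $i\mapsto i+1$. So $\alpha,\tau,\alpha\tau,\beta,\beta$
are involutions which have product $1$ and generate $\mathfrak S_n$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:bound}]
By proposition \ref{prop:degree} we have $y\geq5/36$ for $k=6$, $y\geq1/3$ for
$k=7$, and $y\geq1/2$ for $k\geq8$. Proposition \ref{prop:count} then gives
\[
\mu\geq\tfrac5{36}s^3,\qquad\mu\geq\tfrac13s^3,\qquad\mu\geq\tfrac49s^3
\]
respectively. The last case cannot occur. Indeed $\mu\leq\frac49s(s-1)^2$ for
$s\geq4$ by Miyaoka's theorem \cite{miyaoka}, and $\mu\leq0,1,4$ for $s=1,2,3$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:bound}]
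i) Let $Y\to S$ be the double cover and $\iota$ its involution. The surface $Y$
has at most nodes, so a fibration of its resolution over a curve $C$ of genus
$g\geq2$ descends to $Y$. Since $q(\tS)=0$, the involution acts as $-1$ on the
holomorphic $1$-forms of the resolution. So the composite of $Y\to C$ with the
canonical map of $C$ is invariant under $\iota$.

The fibration is the Stein factorization of this composite. Hence $\iota$ induces
an involution of $C$, which acts as $-1$ on $H^0(K_C)$. The quotient is $\PP_1$,
and there are $2g+2$ branch points. We obtain a morphism $S\to\PP_1$. As $Y\to S$
is unramified over $S^*$, the fibres over the branch points are divisible by $2$.
Now apply theorem \ref{thm:bound}.

ii) Suppose that $\pi_1(S^*)$ maps onto $\Gamma_{2g+2}$, with $g\geq2$. The
homomorphism $\gamma_i\mapsto-1$ defines a double cover $Y\to S$ branched at an
even set of nodes. Its kernel in $\Gamma_{2g+2}$ is a surface group of genus $g$.
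This group is torsion free, and the local groups of $Y$ are finite. So it is a
quotient of the fundamental group of the resolution of $Y$.

By the theorem of Beauville and Siu \cite{bs}, a compact K\"ahler manifold with
such a quotient is fibred over a curve of genus at least $g$. Apply i) with $g=3$
and with $g=2$.
\end{proof}

\section{Examples revisited}

By proposition \ref{prop:group}, the strictly even sets on our surfaces are the
unions of the sets of nodes on an even number of double fibres.

\begin{example}
In theorem \ref{thm:exist} i) all nodes together form an even set. The double cover
is smooth with fundamental group $\ZZ^2$. For $s=8$ the four double fibres contain
$36$, $36$, $36$ and $12$ nodes. So the nonzero weights are $48$, $72$ and $120$.
The words of weight $48$ are cut out by the quadrics $V_i$, and they are minimal in
the sense of \cite{endrass}. For $s=4$ and $s=6$ the formula $(s-2)(3s-4)$ gives
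$16$ and $56$, the numbers of nodes in the two examples of section~1.
\end{example}

\begin{example}
The first surface of theorem \ref{thm:exist} ii) has degree $20$. Its double fibres
contain $512$, $512$, $512$, $512$ and $128$ nodes, which makes $2176$ in all. The
code has the following nonzero words.
\[
\begin{array}{|c||c|c|c|c|}\hline
\text{weight}&640&1024&1664&2048\\\hline
\text{number of words}&4&6&4&1\\\hline
\end{array}
\]
The words of weight $640=2s(s-4)$ are cut out by the smooth quartics $V_i$. The
largest abelian cover branched only at the nodes has degree $16$ and irregularity
$5$. The cover with group $\mathfrak S_n$ has irregularity $1+n!/4$.
\end{example}

\section{Concluding remarks}

We have not decided whether six or seven multiple fibres occur on some nodal
surface. By theorem \ref{thm:bound} an example needs a number of nodes of order
$s^3$, so it cannot come from a construction with contact surfaces of bounded
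degree like the one in section \ref{sec:contact}.

The condition $4\mid s$ in theorem \ref{thm:exist} ii) comes from the degree $m/2$
of the isogeny. We have not treated the other degrees, and we do not claim that our
numbers of nodes are the smallest possible for $\Gamma_4$ or $\Gamma_5$.

Corollary \ref{cor:bound} shows that not every group generated by finitely many
involutions is a quotient of some $\pi_1(S^*)$. It remains open whether every
\emph{finite} group generated by involutions is such a quotient.

\end{document}
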